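\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\marked}{\mathbb{M}}
\newcommand{\orb}{\mathbb{O}}
\newcommand{\SSigma}{\mathbf{\Sigma}}
\newcommand{\Jac}{\mathcal{P}}
\newcommand{\Jpol}{\mathcal{P}^{\mathrm{pol}}}
\newcommand{\RA}{R\langle A\rangle}
\newcommand{\cRA}{R\langle\!\langle A\rangle\!\rangle}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}

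\begin{document}

\title[Jacobian algebras as corners of semilinear clannish algebras]{Jacobian algebras of surfaces with orbifold points\\ as corners of semilinear clannish algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bennett-Tennenhaus and Labardini-Fragoso compared the Jacobian algebra and the semilinear clannish algebra of a colored triangulation by gluing Morita equivalences between ten pairs of blocks. We give a short proof of their theorem, with no blocks and no gluing, by showing that the first algebra is the corner of the second at an explicit full idempotent. For once-punctured closed surfaces the theorem has to be read with both algebras completed or with neither. We prove both readings, and show that it fails if only the Jacobian algebra is completed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\emph{Semilinear clannish algebras} are given by quivers whose arrows commute with scalars only up to field automorphisms, bound by zero-relations and by quadratic relations on certain \emph{special loops}. Bennett-Tennenhaus--Crawley-Boevey \cite{BTCB} classified their finite-dimensional indecomposable modules by strings and bands, under mild hypotheses, extending Crawley-Boevey's work on clannish algebras \cite{CB}.

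A second family of algebras comes from cluster theory. Geuenich--Labardini-Fragoso \cite{GLF1,GLF2} attached a species with potential, hence a \emph{Jacobian algebra} $\Jac$, to each colored triangulation of a surface with marked points and orbifold points. Their species realize the skew-symmetrizable matrices of Felikson--Shapiro--Tumarkin \cite{FeShTu}.

The two families were linked by Bennett-Tennenhaus--Labardini-Fragoso, who built a semilinear clannish algebra $\Lambda$ from the same data. Their main result \cite[Theorem 7.3]{BTLF} is a Morita equivalence between $\Jac$ and $\Lambda$. Its proof treats ten pairs of three-vertex blocks, six by isomorphisms and four by explicit functors and natural transformations, and then glues along a puzzle-piece decomposition. We know of no other proof. Our aim is to replace it with a single ring isomorphism.

The paper is arranged as follows. Section \ref{sec:background} contains two standard pieces of algebra. Sections \ref{sec:fields} and \ref{sec:surfaces} fix the fields and the surfaces. In Section \ref{sec:algebras} we define $\Jac$ and $\Lambda$, together with the uncompleted Jacobian algebra $\Jpol$ and the completion $\widehat{\Lambda}$ of $\Lambda$. Our notation covers at once the construction for arbitrary weights \cite[\S6.2]{BTLF} and the one for constant weights \cite[\S6.3]{BTLF}. Section \ref{sec:main} proves the following.

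\begin{thmintro}\label{thm:intro}
Let $\SSigma=(\Sigma,\marked,\orb)$ be a surface with marked points and orbifold points, let $\omega\colon\orb\to\{1,4\}$ be any function, and let $(\tau,\xi)$ be a colored triangulation of $\SSigma$.
\begin{enumerate}
\item If $\SSigma$ is unpunctured, then $\Jac$ is Morita-equivalent to $\Lambda$.
\item If $\SSigma$ is once-punctured closed, then $\Jpol$ is Morita-equivalent to $\Lambda$, and $\Jac$ is Morita-equivalent to $\widehat{\Lambda}$.
\end{enumerate}
These equivalences are $F$-linear and match the finite-dimensional modules on the two sides. If $\omega\equiv4$, they come from $F$-algebra isomorphisms.
\end{thmintro}

The proof rests on three observations:
\begin{itemize}
\item if the special loops are placed in degree zero, then $\Lambda$ is a quotient of a tensor ring over a semisimple ring, and the product of the vertex fields of the species is a full corner of that ring;
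\item the corresponding corner of the tensor ring is the path algebra of the species;
\item passing to the corner turns a path $bc$ through a pending arc of weight $1$ into $\frac12(bc+bsc)$, where $s$ is the special loop, and the cyclic derivatives discard precisely the term $bsc$.
\end{itemize}
The only algebraic theorem we quote is that a ring is Morita-equivalent to its full corners.

Several ingredients are due to others. The structure of the rings at the pending arcs is essential in \cite{BTLF} too, as stressed in \cite{LF}. The idempotent $\frac12(e+s)$ appears in \cite[\S4.3]{BTLF}, where one of the functors takes the fixed space of $s$, and our rule for an arrow between two arcs of weight $4$ is the one used there for the fifth block. Splitting special loops by idempotents is customary for skewed-gentle algebras \cite{GdlP}, and was applied to Jacobian algebras of punctured surfaces in \cite{GLFS} and \cite[\S4.1]{QZ}. Replacing the base of a tensor ring by a Morita-equivalent ring is also standard; see \cite{Sod,HS} for recent instances. What we add is the direct computation of the corner of $\Lambda$, for the whole triangulation and every cocycle at once.

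Part (2) differs from the wording of \cite[Theorem 7.3]{BTLF}, which compares the completed algebra $\Jac$ with the uncompleted algebra $\Lambda$ for closed surfaces as well. In Section \ref{sec:completions} we show that this literal statement is false, so the change is forced. For unpunctured surfaces completion has no effect, and part (1) is the statement of \cite{BTLF} unchanged.

\section{Algebraic background}\label{sec:background}

Rings are algebras over a field $F$, which acts centrally on all bimodules. Modules are left modules. Paths are composed like functions, and $e_i$ is the trivial path at a vertex $i$. A product of subsets of a ring denotes the additive span of the products.

\subsection{Tensor rings and full idempotents}

An idempotent $\eps$ of a ring $C$ is \emph{full} if $C\eps C=C$. In this case $N\mapsto\eps N$ is an $F$-linear equivalence from $C$-modules to $\eps C\eps$-modules \cite[\S18]{Lam}. We write $B\langle M\rangle=\bigoplus_{n\geq0}M^{\otimes_Bn}$ for the tensor ring of a $B$-$B$-bimodule $M$.

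\begin{lemma}\label{lem:corner}
Let $\eps$ be a full idempotent of $B$. Put $R=\eps B\eps$ and $H=B\langle M\rangle$, and for $x\in H$ put $[x]\coloneqq\eps BxB\eps$.
\begin{enumerate}
\item Multiplication gives an isomorphism of graded rings $R\langle\eps M\eps\rangle\to\eps H\eps$.
\item For $Z\subseteq H$, the ideal $\eps\langle Z\rangle\eps$ of $\eps H\eps$ is generated by the $R$-$R$-bimodules $[z]$, $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $1=\sum_np_nq_n$ with $p_n\in B\eps$ and $q_n\in\eps B$. For a right $B$-module $X$ and a left $B$-module $Y$, the natural map $X\eps\otimes_R\eps Y\to X\otimes_BY$ has inverse $x\otimes y\mapsto\sum_nxp_n\otimes q_ny$. Iterating gives (1). Also $H=H\eps B=B\eps H$, so $\eps HzH\eps=(\eps H\eps)[z](\eps H\eps)$, which gives (2).
\end{proof}

\subsection{Semilinear elements}

Let $D/F$ be a finite Galois extension and $g\in\Gal(D/F)$. An element $x$ of a $D$-$D$-bimodule is \emph{$g$-linear} if $x\lambda=g(\lambda)x$ for all $\lambda\in D$. For rings $U,V$ containing $D$, the twisted tensor product $U^g\otimes_DV$ is the $U$-$V$-bimodule generated by one element $1\otimes1$, subject only to its being $g$-linear.

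Since $D\otimes_FD\cong\prod_gD$, every element $x$ of a $D$-$D$-bimodule is uniquely a sum of $g$-linear elements $\pi_g(x)$. Each $\pi_g$ is the action of an idempotent of $D\otimes_FD$. Hence it commutes with bimodule homomorphisms, and $\pi_g(x)\in DxD$. If $x$ is $\sigma$-linear for an automorphism $\sigma$ of a subfield, then so is every $\pi_g(x)$. Therefore
\begin{equation}\label{eq:parts}
x\text{ is $\sigma$-linear}\quad\Longrightarrow\quad\pi_g(x)=0\text{ unless $g$ extends $\sigma$.}
\end{equation}

\section{The field extensions}\label{sec:fields}

We work with fields $F\subseteq L\subseteq E$, an automorphism $\theta$ of $L$ and an element $u\in L^\times$, of one of two kinds. The field $E$ is needed only when some orbifold point has weight $4$.
\begin{itemize}
\item \emph{Arbitrary weights} \cite[\S6.2]{BTLF}. Here $\operatorname{char}F\neq2$, $[L:F]=2$, $\Gal(L/F)=\{\id,\theta\}$ and $\theta(u)=-u$. If weight $4$ occurs, then $F$ contains a primitive fourth root of unity, $E/F$ is cyclic of degree $4$, and $E=L(v)$ with $v^2=u$.
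\item \emph{Constant weight $4$} \cite[\S6.3]{BTLF}. Here $L=F$ and $\theta=\id$. If there are orbifold points, then $\operatorname{char}F\neq2$ and $E=F(v)$ has degree $2$, with $v^2=u$. Otherwise $F$ is any field and $u=1$. (Our $E$ and $v$ are called $L$ and $u$ in \emph{loc.\ cit.})
\end{itemize}
In both cases $L=F+Fu$, $u^2\in F$, $E/F$ is Galois, and $E\cong L[x]/\langle x^2-u\rangle$. Weight $1$ occurs only in the first case.

\section{Surfaces and colored triangulations}\label{sec:surfaces}

Let $\Sigma$ be a compact connected oriented surface, $\marked\neq\varnothing$ a finite set of marked points meeting every boundary component, and $\orb\subseteq\Sigma\setminus(\partial\Sigma\cup\marked)$ a finite set of orbifold points. We assume that $\SSigma=(\Sigma,\marked,\orb)$ is \emph{unpunctured} ($\marked\subseteq\partial\Sigma$) or \emph{once-punctured closed} ($\partial\Sigma=\varnothing$ and $|\marked|=1$). As in \cite[\S5.1]{BTLF}, we exclude the spheres with $|\orb|<4$, the monogon with $|\orb|=1$, and the discs with $|\marked|\leq3$ and $\orb=\varnothing$.

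A \emph{triangulation} $\tau$ is a maximal set of compatible arcs \cite[\S4]{FeShTu}. An arc either joins marked points, or is \emph{pending} and joins a marked point to an orbifold point. Cutting along $\tau$ divides $\Sigma$ into triangles with corners at marked points, where a pending arc counts as one side, folded in half at its orbifold point. For our surfaces, a triangle has at most two pending sides, and every non-pending arc is a side of two different triangles. A triangle is \emph{interior} if all three of its sides are arcs.

The quiver $\overline{Q}$ has vertex set $\tau$. It has one arrow for each corner of a triangle lying between two arcs, directed by the orientation of $\Sigma$. So an interior triangle contributes a $3$-cycle $abc$, and any other triangle contributes at most one arrow.

A \emph{colored triangulation} is a pair $(\tau,\xi)$, where $\xi\colon\overline{Q}_1\to\mathbb{Z}/2\mathbb{Z}$ sums to zero on the cycle of each interior triangle. With $\sigma_a\coloneqq\theta^{\xi_a}$, each such cycle $abc$ satisfies
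\begin{equation}\label{eq:cocycle}
\sigma_a\sigma_b\sigma_c=\id.
\end{equation}
Given $\omega\colon\orb\to\{1,4\}$, the \emph{weight} of an arc $i$ is $d_i=\omega(q)$ if $i$ ends at $q\in\orb$, and $d_i=2$ if $i$ is not pending.

\section{The two algebras associated to a colored triangulation}\label{sec:algebras}

From now on $\SSigma$, $\omega$, $(\tau,\xi)$ and the fields are fixed.

\subsection{The Jacobian algebra}

Let $F_i$ be $F$, $L$ or $E$ according as $d_i$ is $1$, $2$ or $4$, and let $R=\prod_{i\in\tau}F_i$. For an arrow $a\colon j\to i$ of $\overline{Q}$ put
\[
D_a=F_i\cap F_j,\qquad G_a=\{g\in\Gal(D_a/F)\mid g\text{ agrees with }\sigma_a\text{ on }D_a\cap L\}.
\]
The set $G_a$ has two elements if $d_i=d_j=4$, and one otherwise. The species of \cite{GLF1,GLF2} has the following arrows \emph{over} $a$, each carrying an element of $G_a$:
\begin{itemize}
\item if $d_i=d_j=1$, two arrows $\sfa_0,\sfa_1$, both carrying $\id_F$;
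\item if $d_i=d_j=4$, two arrows $\sfa_0,\sfa_1$, carrying the two elements $g_0,g_1$ of $G_a$; here we write $\sfa\coloneqq\sfa_0+\sfa_1$;
\item otherwise, one arrow $\sfa$.
\end{itemize}
An arrow carrying $g$ is identified with the generator of a copy of $F_i^g\otimes_{D_a}F_j$. Let $A_a$ be the direct sum of these one or two bimodules, and let $A=\bigoplus_aA_a$.

The potential is $W=\sum_\triangle W^\triangle\in\RA$, summed over the interior triangles. If $\triangle$ has cycle $abc$, then up to rotation
\[
W^\triangle=\begin{cases}
\sfa\sfb\sfc&\text{if at most one side of $\triangle$ has weight $1$,}\\
\sfa_0\sfb\sfc+\sfa_1\sfb u\sfc&\text{if both ends of $a$ have weight $1$.}
\end{cases}
\]
No arrow is repeated in a term of $W$. The \emph{cyclic derivative} $\partial_\alpha W$ with respect to an arrow $\alpha$ carrying $g$ is the sum of the elements $\pi_{g^{-1}}(yx)$ over the terms $x\alpha y$ of $W$; see \cite[\S2.3]{BTLF}. It is unchanged when a term is rotated.

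\begin{defi}
Let $J_0\subseteq\RA$ be the ideal generated by the cyclic derivatives of $W$, and put $\Jpol=\RA/J_0$. The \emph{Jacobian algebra} $\Jac$ is the quotient of $\cRA=\prod_nA^{\otimes_Rn}$ by the closure of the ideal that they generate there.
\end{defi}

As $J_0$ is homogeneous, that closure is the product of the homogeneous components of $J_0$. Hence
\begin{equation}\label{eq:completion}
\Jac=\prod_{n\geq0}\Jpol_n.
\end{equation}

\subsection{The semilinear clannish algebra}

Let $\widehat{Q}$ be $\overline{Q}$ with a special loop $s_i$ added at every pending arc $i$. Put
\[
(\sigma_{s_i},\mu_i)=(\theta,1)\ \text{ if }d_i=1,\qquad(\sigma_{s_i},\mu_i)=(\id,u)\ \text{ if }d_i=4.
\]
The semilinear path algebra $L_{\boldsymbol{\sigma}}\widehat{Q}$ has the paths of $\widehat{Q}$ as a left $L$-basis. In it each path $x$ is $\sigma_x$-linear, where $\sigma_x$ is the product of the automorphisms of the arrows of $x$.

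\begin{defi}
Let $Z$ consist of the paths $ab$, $bc$, $ca$, where $abc$ runs over the cycles of the interior triangles. Put
\[
H=L_{\boldsymbol{\sigma}}\widehat{Q}/\langle s_i^2-\mu_ie_i\mid i\text{ pending}\rangle,\qquad\Lambda=H/\langle Z\rangle.
\]
Then $\Lambda$ is the \emph{semilinear clannish algebra} of \cite{BTLF}. We grade $H$ and $\Lambda$ by giving the arrows of $\overline{Q}$ degree $1$ and the special loops degree $0$, and we put $\widehat{\Lambda}=\prod_{n\geq0}\Lambda_n$.
\end{defi}

Let $B_i=L[s_i;\sigma_{s_i}]/\langle s_i^2-\mu_i\rangle=Le_i\oplus Ls_i$ if $i$ is pending, and $B_i=Le_i$ otherwise. The ring $H$ is generated by $B=\prod_iB_i$ and the arrows $a\colon j\to i$ of $\overline{Q}$, subject only to $a=e_iae_j$ being $\sigma_a$-linear. In other words,
\begin{equation}\label{eq:H}
H=B\langle M\rangle,\qquad M=\bigoplus_{a\in\overline{Q}_1}BaB,\qquad BaB=B_i^{\sigma_a}\otimes_LB_j.
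\end{equation}

\section{Main result: the Jacobian algebra as a corner}\label{sec:main}

\subsection{The idempotent}

Define $\eps=\sum_i\eps_i\in B$ by
\[
\eps_i=\tfrac12(e_i+s_i)\ \text{ if }d_i=1,\qquad\eps_i=e_i\ \text{ otherwise.}
\]
If $d_i\neq1$, then $B_i=F_i$, where for $d_i=4$ we identify $s_i$ with $v$. If $d_i=1$, then $s_i\eps_i=\eps_i=\eps_is_i$. So $\eps_i$ is idempotent, $B_i\eps_i=L\eps_i$ and $\eps_iB_i=\eps_iL$. Since $s_iu=-us_i$, we also have
\begin{equation}\label{eq:key}
\eps_i+w^{-1}\eps_iw=e_i\qquad(d_i=1,\ w\in F^\times u).
\end{equation}
Multiplying on the right by $\eps_i$ gives $\eps_iu\eps_i=0$, so $\eps_iB_i\eps_i=F\eps_i$. Thus we may identify $\eps B\eps$ with $R$. By \eqref{eq:key}, $\eps$ is full in $B$, hence also in $\Lambda$ and in $\widehat{\Lambda}$.

The next lemma serves for both the arrows and the relations. Recall that $[x]=\eps BxB\eps$.

\begin{lemma}\label{lem:gens}
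Let $x\in H$ be a path from $j$ to $i$.
\begin{enumerate}
\item The element $\eps x\eps$ is $\sigma_x$-linear over $F_i\cap F_j\cap L$.
\item The $R$-$R$-bimodule $[x]$ is generated by $\eps x\eps$ and $\eps xu\eps$. Unless $d_i=d_j=1$, it is generated by $\eps x\eps$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), either $F_i\cap F_j=F$ or $\eps x\eps=x$. For (2), we have seen that $\eps B=R\eps L$ and $B\eps=L\eps R$. As $Lx=xL$, this gives $[x]=R(\eps xL\eps)R=R(\eps Lx\eps)R$. Now use that $L=F+Fu$, and that $L\eps_k=\eps_kL\subseteq R$ whenever $d_k\neq1$.
\end{proof}

\subsection{The isomorphism}

\begin{thm}\label{thm:corner}
There is an isomorphism of graded $F$-algebras $\Jpol\cong\eps\Lambda\eps$.
\end{thm}

\begin{proof}
\emph{The arrows.} For an arrow $a\colon j\to i$ of $\overline{Q}$, define a bimodule homomorphism $\varphi\colon A_a\to[a]$ by
\[
\begin{array}{ll}
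\varphi(\sfa_0)=\eps a\eps,\quad\varphi(\sfa_1)=\eps aw^{-1}\eps&\text{if }d_i=d_j=1,\\[2pt]
\varphi(\sfa_0)=\pi_{g_0}(a),\quad\varphi(\sfa_1)=\pi_{g_1}(a)\qquad&\text{if }d_i=d_j=4,\\[2pt]
\varphi(\sfa)=\eps a\eps&\text{otherwise.}
\end{array}
\]
In the first line, $w=\sigma_b(u)=\pm u$ if $a$ lies on the cycle $abc$ of an interior triangle, and $w=u$ if not. Each image is semilinear for the required automorphism, by Lemma \ref{lem:gens}(1) in the last line, so $\varphi$ is well defined. By \eqref{eq:parts}, the formula $\varphi(\sfa)=\eps a\eps$ holds in the second line too.

Lemma \ref{lem:gens}(2) shows that $\varphi$ is onto. Let $m$ be the number of ends of $a$ of weight $4$. The spaces $\eps_kB_k$ and $B_k\eps_k$ have $L$-dimension $2$ if $d_k=4$ and $1$ otherwise, so $\dim_F[a]=2^m[L:F]$ by \eqref{eq:H}. For $m=0,1,2$, the dimension of $A_a$ is $[L:F]$, $[E:F]$, $2[E:F]$ respectively, which is the same number. So $\varphi$ is bijective. Summing over $a$ gives $A\cong\eps M\eps$, and by Lemma \ref{lem:corner}(1) this extends to a graded isomorphism
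\[
\varphi\colon\RA\longrightarrow\eps H\eps.
\]

\emph{The relations.} We must show that $\varphi(J_0)=\eps\langle Z\rangle\eps$. Arrows outside interior triangles have zero cyclic derivative. So by Lemma \ref{lem:corner}(2) it is enough to prove the following for each rotation $abc$ of the cycle of an interior triangle $\triangle$:
\begin{equation}\label{eq:claim}
\text{the elements $\varphi(\partial_\alpha W)$, with $\alpha$ over $a$, generate the $R$-$R$-bimodule $[bc]$.}
\end{equation}
Write $a\colon j\to i$, $b\colon k\to j$ and $c\colon i\to k$.

Suppose first that $W^\triangle=\sfa\sfb\sfc$. The elements in \eqref{eq:claim} are then $\pi_{g^{-1}}(\eps b\eps_kc\eps)$ for $g\in G_a$. Put $y=\eps bc\eps$. By Lemma \ref{lem:gens} and \eqref{eq:cocycle}, $y$ generates $[bc]$ and is $\sigma_a^{-1}$-linear over $D_a\cap L$. By \eqref{eq:parts}, the elements $\pi_{g^{-1}}(y)\in[bc]$ with $g\in G_a$ add up to $y$, so they generate $[bc]$ as well. If $d_k\neq1$, then $\eps b\eps_kc\eps=y$ and we are done. If $d_k=1$, then $d_i,d_j\neq1$, so $L\subseteq D_a$ and
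\[
\eps b\eps_kc\eps=\tfrac12y+\tfrac12bs_kc.
\]
The path $bs_kc$ is $\theta\sigma_a^{-1}$-linear and $\theta\neq\id$. By \eqref{eq:parts} it is killed by $\pi_{g^{-1}}$ for $g\in G_a$, and again we are done.

Suppose now that $W^\triangle=\sfa_0\sfb\sfc+\sfa_1\sfb u\sfc$, so that $d_i=d_j=1$ and $d_k=2$. Then $D_a=D_b=D_c=F$, and the projections in the cyclic derivatives are identities. Put $w'=\sigma_a(w)^{-1}\in F^\times u$. We have $bu=wb$ and $aw^{-1}=w'a$, and \eqref{eq:cocycle} gives $uc=c(w')^{-1}$. Using \eqref{eq:key} in the last two lines,
\begin{align*}
\varphi(\partial_{\sfa_0}W)&=\varphi(\sfb\sfc)=\eps bc\eps,\\
\varphi(\partial_{\sfa_1}W)&=\varphi(\sfb u\sfc)=\pm\eps bcu\eps,\\
\varphi(\partial_{\sfc}W)&=\varphi(\sfa_0\sfb+\sfa_1\sfb u)=\eps a\,\bigl(\eps_j+w^{-1}\eps_jw\bigr)\,b\eps=\eps ab\eps,\\
\varphi(\partial_{\sfb}W)&=\varphi(\sfc\sfa_0+u\sfc\sfa_1)=\eps c\,\bigl(\eps_i+(w')^{-1}\eps_iw'\bigr)\,a\eps=\eps ca\eps.
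\end{align*}
These are the generators of $[bc]$, $[ab]$ and $[ca]$ given by Lemma \ref{lem:gens}(2). So \eqref{eq:claim} holds for all three rotations.
\end{proof}

\begin{ex}
Take $L/F=\mathbb{C}/\mathbb{R}$ and $\xi=0$, and let the middle vertex $k$ of $bc$ be the only pending side of $\triangle$, with $d_k=1$. The bimodule $\mathbb{C}\sfb\sfc\mathbb{C}\cong\mathbb{C}\otimes_{\mathbb{R}}\mathbb{C}$ has a linear and a conjugate-linear summand. The map $\varphi$ sends them onto $\mathbb{C}bc$ and $\mathbb{C}bs_kc$. The first is the one killed in both algebras.
\end{ex}

\subsection{The Morita equivalence}

It remains to decide when completion matters. We use the familiar device of turning around a marked point; compare \cite{ABCP}, and see \cite[\S10]{GLF2} for the finite-dimensionality of $\Jac$ in the unpunctured case.

\begin{lemma}\label{lem:turn}
If $\SSigma$ is unpunctured, then $\Lambda_n=0$ for $n>|\overline{Q}_1|$. If $\SSigma$ is once-punctured closed, then $\Lambda$ has a homogeneous element $z$ of positive degree that is not nilpotent.
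\end{lemma}

\begin{proof}
By \eqref{eq:H}, the paths containing no $s_i^2$ form a left $L$-basis of $H$, and those among them that contain a member of $Z$ span $\langle Z\rangle$. The others, which we call \emph{admissible}, therefore form a basis of $\Lambda$ (a special case of the path basis in \cite{BTCB}).

Let an arrow $a$ of $\overline{Q}$ be given by a corner at $p\in\marked$, and let $i$ be its head. If $i$ is not pending, an admissible path can follow $a$ only by the arrow leaving $i$ in the other triangle. If $i$ is pending, it can follow $a$ only by $s_i$ and then by the arrow leaving $i$ in the same triangle. In both cases the next arrow of $\overline{Q}$ is given by the next corner around $p$. So the admissible paths of degree $n\geq1$ run through $n$ consecutive corners around one marked point.

At a boundary point the corners are linearly ordered, so no arrow is repeated. At a puncture they are cyclically ordered. There we let $z$ be the path making one full turn from a non-pending arc, with $s_i$ inserted at each pending arc $i$. All powers of $z$ are admissible.
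\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Theorem \ref{thm:corner} and \eqref{eq:completion} give $\Jpol\cong\eps\Lambda\eps$ and $\Jac\cong\eps\widehat{\Lambda}\eps$. Since $\eps$ is full, $N\mapsto\eps N$ is an $F$-linear equivalence from $\Lambda$-modules to $\Jpol$-modules, and from $\widehat{\Lambda}$-modules to $\Jac$-modules. By \eqref{eq:key} we have $N=\eps N+u^{-1}\eps N$, so $N$ is finite-dimensional if and only if $\eps N$ is. If $\SSigma$ is unpunctured, then $\widehat{\Lambda}=\Lambda$ by Lemma \ref{lem:turn}. If $\omega\equiv4$, then $\eps=1$.
\end{proof}

\section{On the need of completing both algebras or neither}\label{sec:completions}

\begin{prop}\label{prop:false}
If $\SSigma$ is once-punctured closed, then $\Jac$ and $\Lambda$ are not Morita-equivalent.
\end{prop}

\begin{proof}
We count simple modules up to isomorphism. For $x$ in the ideal $\prod_{n\geq1}\Jpol_n$ of $\Jac$, the element $1-x$ has inverse $\sum_nx^n$. So this ideal lies in the Jacobson radical. The quotient by it is $R$, hence $\Jac$ has exactly $|\tau|$ simple modules.

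The quotient $\Lambda/\bigoplus_{n\geq1}\Lambda_n=B$ is Morita-equivalent to $R$. It provides $|\tau|$ simple $\Lambda$-modules, all killed by the element $z$ of Lemma \ref{lem:turn}. The inverse $\sum_nz^n$ of $1-z$ in $\widehat{\Lambda}$ does not lie in $\Lambda$, so $z$ is not in the Jacobson radical of $\Lambda$. Thus some simple module is not killed by $z$, and $\Lambda$ has more than $|\tau|$ simple modules.
\end{proof}

\begin{remark}
The finite-dimensional $\Jac$-modules can still be read off from $\Lambda$. The ideal $\prod_{n\geq1}\Lambda_n$ lies in the radical of $\widehat{\Lambda}$, and its $r$-th power is $\prod_{n\geq r}\Lambda_n$. So Theorem \ref{thm:intro} identifies them with the finite-dimensional $\Lambda$-modules killed by $\Lambda_n$ for large $n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCP} I. Assem, T. Br\"ustle, G. Charbonneau-Jodoin and P.-G. Plamondon, \emph{Gentle algebras arising from surface triangulations}, Algebra Number Theory 4 (2010), 201--229.

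\bibitem{BTCB} R. Bennett-Tennenhaus and W. Crawley-Boevey, \emph{Semilinear clannish algebras}, arXiv:2204.12138.

\bibitem{BTLF} R. Bennett-Tennenhaus and D. Labardini-Fragoso, \emph{Semilinear clannish algebras arising from surfaces with orbifold points}, Ann. Represent. Theory 2 (2025), no. 4, 439--504. Statements and numbering are quoted from arXiv:2303.05326.

\bibitem{CB} W. Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. (2) 40 (1989), 9--30.

\bibitem{FeShTu} A. Felikson, M. Shapiro and P. Tumarkin, \emph{Cluster algebras and triangulated orbifolds}, Adv. Math. 231 (2012), 2953--3002.

\bibitem{GLFS} C. Gei{\ss}, D. Labardini-Fragoso and J. Schr\"oer, \emph{The representation type of Jacobian algebras}, Adv. Math. 290 (2016), 364--452.

\bibitem{GdlP} C. Gei{\ss} and J. A. de la Pe\~na, \emph{Auslander--Reiten components for clans}, Bol. Soc. Mat. Mexicana (3) 5 (1999), 307--326.

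\bibitem{GLF1} J. Geuenich and D. Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2, Part I: one choice of weights}, Math. Z. 286 (2017), 1065--1143.

\bibitem{GLF2} J. Geuenich and D. Labardini-Fragoso, \emph{Species with potential arising from surfaces with orbifold points of order 2, Part II: arbitrary weights}, arXiv:1611.08301.

\bibitem{HS} E. Heng and M. Stroi\'nski, \emph{Algebras in fusion categories: species and hereditary algebras}, arXiv:2602.19144.

\bibitem{LF} D. Labardini-Fragoso, \emph{Semilinear clannish algebras associated to triangulations of surfaces with orbifold points: Oberwolfach talk, February 2023}, arXiv:2303.05964.

\bibitem{Lam} T. Y. Lam, \emph{Lectures on modules and rings}, Graduate Texts in Mathematics 189, Springer, 1999.

\bibitem{QZ} Y. Qiu and Y. Zhou, \emph{Cluster categories for marked surfaces: punctured case}, arXiv:1311.0010.

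\bibitem{Sod} C. S\"oderberg, \emph{Jacobian algebras of species with potentials and 2-representation finite algebras}, arXiv:2510.04865.

\end{thebibliography}

\end{document}
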